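\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\grad}{\mathop{\rm grad}}
\allowdisplaybreaks

\title{Black brane extremality to all orders in the field strength\\ and the weak gravity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the tension-to-charge ratio of extremal black $p$-branes depends on the charge, without expanding in higher derivative couplings. We consider Einstein gravity in $d\geq p+4$ dimensions, coupled to a $(p+1)$-form gauge field with a general nonlinear Lagrangian and to neutral scalars, massive or massless. If the scalar potential is non-negative and the gauge field propagates causally, the extremal ratio is a non-decreasing and concave function of $Q^{2/(d-p-3)}$ whose limit is the two-derivative value. Branes of every charge therefore satisfy the weak gravity bound. A similar monotonicity holds for the entropy. The proof represents the extremal tension as the minimum of a functional that is linear in the matter energy density. Without scalars, we also construct the fully backreacted extremal brane and recover the known $F^4$ correction at large charge.
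\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

According to the weak gravity conjecture (WGC), every gauge field in quantum gravity couples to an object whose tension-to-charge ratio does not exceed that of a macroscopic extremal black brane~\cite{AMNV} (see Ref.~\cite{review} for a review). Black branes of finite size can be these objects if corrections to the two-derivative theory lower their tension. For black holes, the sign of the leading correction has been related to unitarity, causality and entropy~\cite{Kats,CLR,HNS,AHLR}, and the correction has been computed in the presence of massless scalars~\cite{LNS,EH}. Noumi and Satake computed it for black $p$-branes in any dimension~\cite{NS}. They found that positivity bounds give the sign expected by the WGC when the $F^4$ operators dominate over the curvature couplings.

\medskip
The leading correction describes only the large-charge end of the extremal curve, and Ref.~\cite{NS} lists higher orders and scalar fields as open directions. Higher orders are now understood for black holes in four-dimensional nonlinear electrodynamics. Following the examples of Ref.~\cite{ANY}, Abe, M\'edevielle, Noumi and Yoshimura showed that causality makes the extremal mass-to-charge ratio and a rescaled entropy monotonic~\cite{AMNY}. Russo and Townsend gave a Hamiltonian proof and extended it in several directions~\cite{RT1,RT2}. These arguments use the fact that the metric is obtained by a single integration. This property is lost for branes, and also for black holes with dynamical scalars. For a massive dilaton in four dimensions, the two ends of the curve have been studied in Refs.~\cite{GH,HH,DRV,Benakli}. The expected interpolation is sketched in Ref.~\cite{review}, and the recent analysis of Ref.~\cite{Benakli} leaves the curve at finite dilaton mass open.

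\medskip
In this paper we treat all $p\geq0$ and $d\geq p+4$, all orders in the field strength, and any number of neutral scalars, with exact gravitational backreaction. Heavy scalars are kept dynamical, so the operators they generate are included to all orders in derivatives. For uniform electric branes, we show that causality and a non-negative potential have the following consequences.
\begin{enumerate}
\item There is a least tension $M_\ext(Q)$ at each charge, and a static solution attains it.
\item The ratio $M_\ext/Q$ is a non-decreasing and concave function of $Q^{2/(d-p-3)}$, and it tends to the two-derivative value. It is strictly increasing unless a two-derivative extremal brane solves the full theory exactly.
\item The largest entropy at given tension and charge is at least that of the two-derivative theory. At fixed $M/Q$, the ratio $S/Q^{(d-p-2)/(d-p-3)}$ is non-increasing in $Q$.
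\item Without scalars, the extremal brane is unique, has an $AdS_{p+2}\times S^{d-p-2}$ throat, and is determined by one first-order equation. This holds for every charge, except below an explicit threshold when $d=p+4$ and the electric field is bounded.
\end{enumerate}
To our knowledge, the concavity is new even in four-dimensional nonlinear electrodynamics. As in the positivity argument of Ref.~\cite{NS} and in Refs.~\cite{AMNY,RT1,RT2}, we work classically and do not include operators that contain the Weyl tensor.

\medskip
Sec.~\ref{Sec:setup} introduces the theories and their radial equations. Sec.~\ref{Sec:main} derives the results above from two conditions on the matter energy density and then relates these conditions to causality. Sec.~\ref{Sec:disc} discusses the scope of the results. The existence and regularity proofs are given in three appendices.

\section{Black brane thermodynamics with nonlinear matter}
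\label{Sec:setup}

We first reduce the brane problem to ordinary differential equations. Our normalizations follow Ref.~\cite{NS}. In particular, $q=d-p-2\geq2$, and $V_q$ is the volume of the unit $q$-sphere.

\subsection{Setup}

Let $F=dA$ be a $(p+2)$-form field strength, and let the scalars $\phi^a$ take values in a complete Riemannian manifold with metric $G_{ab}$. The action is
\begin{align}
\label{action}
\mathcal{I}=\frac{1}{\kappa^2}\int d^dx\sqrt{-g}\left[\frac{R}{2}-\frac12G_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b+\mathcal{L}(\phi,F)\right].
\end{align}
Here $\mathcal{L}$ is any smooth parity-even scalar built from $\phi$, $F$ and the metric. A factor $\kappa/e$ has been absorbed into $F$, where $e$ is the gauge coupling.

\paragraph{Energy density.}

On an electric field of magnitude $E$ along the time, brane and radial directions, $\mathcal{L}$ reduces to an even function of $E$,
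\begin{align}
\ell(\phi,E)=-V(\phi)+\tfrac12f(\phi)E^2+\alpha(\phi)E^4+\cdots\,,\qquad f>0\,.
\end{align}
The asymptotic vacuum $\phi_\infty$ satisfies $V(\phi_\infty)=0$ and $f(\phi_\infty)=1$. Without scalars, $\alpha$ is the combination $\sum_iA_i\alpha_i$ of $F^4$ couplings in Ref.~\cite{NS}. The displacement and the energy density are
\begin{align}
D=\ell_E\,,\qquad U(\phi,D)=DE-\ell=V+\frac{D^2}{2f}-\frac{\alpha D^4}{f^4}+\cdots\,,
\end{align}
where the subscripts $E$ and $D$ denote derivatives. We assume that $U$ is defined and smooth for all $D\geq0$, and that
\begin{align}
\label{cond}
V\geq0\,,\qquad 0<D\,U_{DD}\leq U_D\quad(D>0)\,.
\end{align}
Sec.~\ref{Sec:causality} derives the second condition from causality. It says that $U$ is increasing and strictly convex in $D$, and concave in $D^2$. Hence
\begin{align}
\label{cons}
0\leq DU_D\leq2(U-V)\,,\qquad 0\leq U\leq V+\frac{D^2}{2f}\,.
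\end{align}

\paragraph{Rescaled variables.}

We use the constants
\begin{align}
\frac1k=\frac{p(q-1)}{p+q}\,,\qquad c=\frac{1}{1+1/k}=\frac{p+q}{q(p+1)}\,,\qquad n=\sqrt{q(q-1)c}\,.
\end{align}
The tension $M$, the charge $Q>0$, the entropy per unit volume $S$ and the temperature $T$ are rescaled as
\begin{align}
\cM=\frac{\kappa^2M}{qcV_q}\,,\qquad \cQ=\frac{e\kappa Q}{nV_q}\,,\qquad \cS=\frac{(q-1)\kappa^2S}{4\pi qcV_q}\,,\qquad \cT=\frac{4\pi T}{q-1}\,.
\end{align}
As in Ref.~\cite{NS}, tension means the ADM energy per unit brane volume.

\subsection{Radial equations}

We write the metric of a static, uniform and spherically symmetric brane as
\begin{align}
\label{metric}
ds^2=e^{-\frac{2\psi}{q-1}}\left[-w^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega_q^2\right]+e^{\frac{2q\psi}{p(q-1)}}\,\delta_{ij}dy^idy^j\,,
\end{align}
with $w,N\to1$, $\psi\to0$ and $\phi\to\phi_\infty$ at infinity. For $p=0$ we drop the last term and set $\psi=0$. The bracket is the Einstein frame metric after reduction along the brane.\footnote{The radius $r$ is a good coordinate everywhere outside a horizon. By the Raychaudhuri equation it is a concave function of the affine parameter along outgoing radial light rays. Since it tends to infinity, it is strictly increasing.} The physical radius of the sphere is $\rho=re^{-\psi/(q-1)}$, and the Gauss law gives $D=n\cQ/\rho^q$. We define
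\begin{align}
\label{udef}
z=r^{q-1}\,,\qquad Z=\rho^{q-1}=ze^{-\psi}\,,\qquad u=\frac{2\rho^2}{q(q-1)}\,U\!\left(\phi,\frac{n\cQ}{\rho^q}\right)\geq0\,.
\end{align}
We collect the scalars into $X=(\psi,\phi^a)$, with the complete metric
\begin{align}
|dX|^2=k\,d\psi^2+\frac{q-1}{q}\,G_{ab}\,d\phi^ad\phi^b\,,
\end{align}
and regard $u$ as a function of $z$ and $X$.

\paragraph{Equations of motion.}

Eliminating the gauge field at fixed charge replaces $\ell$ by $-U$. Up to boundary terms, the action per unit brane volume becomes
\begin{align}
\frac{qV_q}{2\kappa^2}\int dt\,dz\;w\Big[1-(zN)'-z^2N|X'|^2-u\Big]\,,
\end{align}
where a prime denotes $d/dz$. Its variation gives
\begin{align}
\label{eom}
(zN)'=1-u-z^2N|X'|^2\,,\qquad w'=z|X'|^2\,w\,,\qquad \nabla_z\big(2z^2wNX'\big)=w\grad u\,.
\end{align}
Here $\nabla_z$ and $\grad$ refer to the metric $|dX|^2$. The angular Einstein equation follows from these by the Bianchi identity.

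\paragraph{Thermodynamic quantities.}

For a horizon at $z=z_h$, where $N=0$, we have
\begin{align}
\label{thermo}
\cM=\frac{m}{2c}\quad{\rm with}\quad m=\lim_{z\to\infty}z(1-N)\,,\qquad
\cS=\frac{q-1}{2qc}\,z_h^{\frac{q}{q-1}}\,,\qquad
\cT=\left.\frac{w(1-u)}{r}\right|_{z_h}.
\end{align}

\subsection{Einstein gravity}

For $U=D^2/2$ without scalars, the solution is the Horowitz--Strominger brane~\cite{HS}, with horizons at $Z_\pm=\rho_\pm^{q-1}$. In our variables it satisfies
\begin{align}
\label{HS}
e^{\psi}=\left(1-\frac{Z_-}{Z}\right)^{1-c},\qquad w\,dz=dZ\,,\qquad \cQ^2=Z_+Z_-\,,\qquad \cM_0=Z_-+\frac{Z_+-Z_-}{2c}\,.
\end{align}
The subscript $0$ on a thermodynamic quantity will always refer to this solution. The extremal brane has $Z_\pm=\cQ=\cM_0$. For $p\geq1$ its horizon lies at $z=0$, because the brane directions shrink there.

\section{Corrections to all orders}
\label{Sec:main}

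We have no closed-form solution of Eq.~\eqref{eom} for general $U$. Instead we express the tension as a minimum and study the charge dependence before minimizing.

\subsection{Tension as a minimum}
\label{Sec:min}

\paragraph{The functional.}

The first two equations in Eq.~\eqref{eom} combine into $(zwN)'=w(1-u)$. If we set $w=0$ for $0<z<z_h$, it follows that
\begin{align}
\label{Ydef}
zwN=Y(z)\equiv\int_0^zw(1-u)\,dz\,.
\end{align}
For finite tension, the first equation shows that $z^2|X'|^2$ is integrable at infinity. The second then gives $z(1-w)\to0$. Therefore $m=\lim_{z\to\infty}(z-Y)$, that is,
\begin{align}
\label{functional}
m[w,X]=\int_0^\infty\big[\,1-w+w\,u(z,X)\,\big]\,dz\,.
\end{align}
We did not use the scalar equation. The same formula thus gives the tension of any time-symmetric initial data with the symmetries of the brane, if $z_h$ is the outermost minimal surface and $w$ is defined by the second equation in Eq.~\eqref{eom}.

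\medskip
Functionals obtained by integrating the Hamiltonian constraint are familiar for spherical black holes, where static solutions are their critical points~\cite{HeS,SW} (see Refs.~\cite{scal,AdS} for recent applications). We will use the global minimum, and the fact that the integrand is non-negative and linear in $u$.

\paragraph{Minimization problem.}

By a \emph{profile} we mean a pair $(w,X)$ with the following properties. The function $w:(0,\infty)\to[0,1]$ is non-decreasing and tends to $1$. The curve $X$ is locally absolutely continuous for $z>z_*\equiv\inf\{z:w(z)>0\}$ and tends to $X_\infty=(0,\phi_\infty)$. Finally,
\begin{align}
\label{relaxed}
\ln\frac{w(z_2)}{w(z_1)}\geq\int_{z_1}^{z_2}z|X'|^2\,dz\qquad(z_*<z_1<z_2)\,.
\end{align}
We have relaxed the equation for $w$ to an inequality so that limits of profiles are again profiles. For $\cS\geq0$ we define
\begin{align}
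\label{Mdef}
\cM(\cS,\cQ)=\frac{1}{2c}\inf\Big\{m[w,X]\;:\;w=0\ {\rm for}\ z<z_0\Big\}\,,\qquad \cS=\frac{q-1}{2qc}\,z_0^{\frac{q}{q-1}}\,,
\end{align}
and $\cM_\ext(\cQ)=\cM(0,\cQ)$. By construction, every uniform static black brane of charge $\cQ$ and entropy at least $\cS$ has tension at least $\cM(\cS,\cQ)$, on whichever branch of solutions it lies.

\paragraph{The bound is attained.}

In Appendices~\ref{App:exist} and~\ref{App:horizon} we prove the following statements.
\begin{itemize}
\item[(a)] For every $\cS\geq0$ and $\cQ>0$, the infimum~\eqref{Mdef} is attained by a smooth solution of Eq.~\eqref{eom} on an interval $(z_h,\infty)$ with $z_h\geq z_0$. It has $N>0$ there, and $zwN\to0$ at $z_h$.
\item[(b)] Suppose that $z_h>0$ and that $X$ stays bounded. Then either $z_h$ is a smooth horizon with $\cT>0$ and $z_h=z_0$, or the surface gravity at $z_h$ vanishes.
\item[(c)] For $p\geq1$ without scalars $\phi^a$, the minimizer at every $\cS>0$ has a smooth horizon with $\cT>0$ and entropy exactly $\cS$.
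\end{itemize}
Thus $\cM\geq\cM_\ext(\cQ)$ is an extremality bound saturated by a static solution. In general this solution may be singular at $z_h$, as extremal dilatonic branes already are in the two-derivative theory.

\subsection{Extremal condition}
\label{Sec:ext}

\paragraph{Scaling.}

Let us measure lengths in units set by the charge:
\begin{align}
x=\cQ^{\frac{2}{q-1}}\,,\qquad z=\cQ\hat z\,,\qquad Z=\cQ\hat Z\,,\qquad \rho=\sqrt{x}\,\hat\rho\,,\qquad z_0=\cQ\zeta\,.
\end{align}
The condition~\eqref{relaxed} is invariant under this rescaling, so the set of profiles does not depend on $x$. The tension-to-charge ratio $\mu=\cM/\cQ$ is
\begin{align}
\label{mu}
\mu(x,\zeta)=\frac1{2c}\min_{w=0\ {\rm for}\ \hat z<\zeta}\hat m_x[w,X]\,,\qquad
\hat m_x[w,X]=\int_0^\infty\big[1-w+wu_x\big]\,d\hat z\,,
\end{align}
where the charge appears only in
\begin{align}
u_x=\frac{2\hat\rho^2}{q(q-1)}\;x\,U\!\left(\phi,\frac{n}{\sqrt{x}\,\hat\rho^q}\right).
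\end{align}

\paragraph{Monotonicity and concavity.}

At fixed $\hat\rho$ and $\phi$, Eqs.~\eqref{cond} and~\eqref{cons} give
\begin{align}
\label{key}
\frac{\partial(xU)}{\partial x}=U-\frac12DU_D\geq V\geq0\,,\qquad
\frac{\partial^2(xU)}{\partial x^2}=-\frac{D}{4x}\big(U_D-DU_{DD}\big)\leq0\,.
\end{align}
For each profile, $\hat m_x$ is therefore a non-decreasing and concave function of $x$. Both properties are preserved by taking an infimum over a fixed set. Hence $\mu(x,\zeta)$ is non-decreasing and concave in $x$. The argument remains valid if the minimizer jumps between branches of solutions as the charge varies.

\paragraph{Large-charge limit.}

As $x\to\infty$, the function $u_x$ increases to
\begin{align}
u_\infty=\frac{c}{f(\phi)\hat Z^2}\quad{\rm if}\ V(\phi)=0\,,\qquad u_\infty=+\infty\quad{\rm if}\ V(\phi)>0\,.
\end{align}
The functional $\hat m_\infty$ is that of the two-derivative theory with the scalars confined to the vacuum manifold $V=0$. Let $2c\,\mu_\infty(\zeta)$ be its minimum. Then $\mu_\infty(0)$ is the extremal ratio of macroscopic branes, which defines the WGC bound. Appendix~\ref{App:exist} shows that the limit commutes with the minimization:
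\begin{align}
\label{limit}
\lim_{x\to\infty}\mu(x,\zeta)=\mu_\infty(\zeta)\,.
\end{align}
If $\phi_\infty$ is an isolated zero of $V$, finiteness of $\hat m_\infty$ and continuity force $\phi=\phi_\infty$. In this case $\mu_\infty(0)=1$, as we verify in Sec.~\ref{Sec:pure}.

\paragraph{Strictness.}

Suppose that $\mu(x_1,\zeta)=\mu(x_2,\zeta)$ for some $x_1<x_2$. A non-decreasing concave function is then constant on $[x_1,\infty)$, so $\mu=\mu_\infty$ there. Let $(w,X)$ minimize $\hat m_\infty$. For $x\geq x_1$ we have
\begin{align}
2c\,\mu(x,\zeta)\leq\hat m_x[w,X]\leq\hat m_\infty[w,X]=2c\,\mu(x,\zeta)\,.
\end{align}
The two-derivative brane thus minimizes the full functional and solves the full equations, and $U=D^2/2f$ along it. This is impossible in either of the following cases:
\begin{align}
\label{strict}
\text{(i) }\ \alpha(\phi_\infty)>0\,,\qquad\quad
\text{(ii) }\ \phi_\infty\text{ is an isolated zero of $V$, and }\partial_af(\phi_\infty)\neq0\,.
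\end{align}
In case (i), $U<D^2/2f$ at large radius. In case (ii), the constant $\phi=\phi_\infty$ violates the scalar equation at large radius.

\paragraph{Summary of the subsection.}

Setting $\zeta=0$, we obtain our main result. \emph{Under the conditions~\eqref{cond}, for all $p\geq0$ and $q\geq2$, the ratio $\mu_\ext=\cM_\ext/\cQ$ is a non-decreasing and concave function of $\cQ^{2/(q-1)}$ on the whole range $\cQ>0$, and}
\begin{align}
\label{main}
\mu_\ext(\cQ)\leq\lim_{\cQ\to\infty}\mu_\ext(\cQ)=\mu_\infty(0)\,.
\end{align}
\emph{In either of the cases~\eqref{strict}, it is strictly increasing and the inequality is strict.} Writing $\cM_\ext=\cQ\mu_\ext$, we then also have
\begin{align}
\cM_\ext(\cQ_1+\cQ_2)>\cM_\ext(\cQ_1)+\cM_\ext(\cQ_2)\,,
\end{align}
so every splitting of an extremal brane is energetically allowed. For four-dimensional nonlinear electrodynamics this last consequence was noted in Ref.~\cite{RT1}.

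\paragraph{An explicit bound.}

Any profile bounds the tension from above. Inserting the brane~\eqref{HS} with $\phi=\phi_\infty$ into Eq.~\eqref{functional}, and using $w\,dz=dZ$, we find
\begin{align}
\label{trial}
\cM(\cS,\cQ)\leq\cM_0(\cS,\cQ)-\frac{p+1}{p+q}\int_{\rho_+}^\infty d\rho\,\rho^q\left[\frac{D^2}{2}-U(\phi_\infty,D)\right]_{D=n\cQ/\rho^q}.
\end{align}
The bracket is non-negative by Eq.~\eqref{cons}. The right-hand side is the result of first-order perturbation theory in $U-D^2/2$, which is therefore an upper bound at every charge. A similar comparison of Euclidean actions underlies the perturbative argument of Ref.~\cite{CLR}. At extremality $\rho_+=\sqrt{x}$, and expanding the bracket as $\alpha D^4+\mathcal{O}(D^6)$ gives
\begin{align}
\label{Cbound}
\mu_\ext\leq1-\frac{\cC}{x}+\mathcal{O}(x^{-2})\,,\qquad \cC=\alpha(\phi_\infty)\,\frac{(p+q)(q-1)^2}{(p+1)(3q-1)}\,.
\end{align}
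This $\cC$ is the $F^4$ part of the coefficient computed in Ref.~\cite{NS}. Without scalars the bound is asymptotically exact: Appendix~\ref{App:ode} shows that $x(1-\mu_\ext)\to\cC$.

\subsection{Extremal branes without scalars}
\label{Sec:pure}

We now identify the minimizer when there are no scalars $\phi^a$. In this case $u$ depends only on $s=\ln Z$, and we denote $d/ds$ by a dot. Strict convexity and Eq.~\eqref{cons} give $U<DU_D\leq2U$, so that
\begin{align}
\label{udot}
0<-\dot u=\frac{2\rho^2\,(qDU_D-2U)}{q(q-1)^2}\leq2u\,.
\end{align}

\paragraph{Horizon radius.}

We will find that the horizon is located at the root $\rho_h$ of
\begin{align}
\label{attractor}
\rho^2\big(2U+pDU_D\big)=(p+q)(q-1)\,.
\end{align}
The left-hand side equals $(n\cQ)^{2/q}D^{1-2/q}\,(2U/D+pU_D)$, which increases strictly with $D$ from zero. It is unbounded unless $q=2$ and the electric field $E=U_D$ has a finite supremum $E_{\max}$. Hence there is exactly one root, except when
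\begin{align}
\label{threshold}
q=2\qquad{\rm and}\qquad n\cQ E_{\max}\leq1\,.
\end{align}
For $p=0$ this is the known critical charge of Born--Infeld type theories~\cite{RT1}. We exclude the range~\eqref{threshold} in this subsection only, and write $s_h=(q-1)\ln\rho_h$.

\medskip
For $p=0$, Eq.~\eqref{attractor} reads $u=1$. The integrand $1-w(1-u)$ is minimized pointwise by $w=\theta(z-e^{s_h})$, which is the black hole with $\cT=0$. For $U=D^2/2$ it has $m=2\cQ$. In the rest of this subsection we take $p\geq1$.

\paragraph{First-order equation.}

We adapt the method of fake superpotentials~\cite{FNSS,CD}. Define
\begin{align}
H[\nu]=\nu^2+2\nu\dot\nu-\frac{\dot\nu^2}{k}\,.
\end{align}
Appendix~\ref{App:ode} constructs a positive $C^1$ function $\nu(s)$ on the real line such that
\begin{align}
\label{HJ}
H[\nu]=1-u\quad(s\geq s_h)\,,\qquad H[\nu]>1-u\quad(s<s_h)\,,\qquad \nu(s_h)^2=\frac{1-u(s_h)}{k+1}\,.
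\end{align}
It has three further properties, which we state in terms of $b=\dot\nu/(k\nu)$. First, $0<1-b\leq{\rm const}\times(s-s_h)$ just above $s_h$, and $b<1$ for all $s>s_h$. Second, $b=\mathcal{O}(1/Z)$ at infinity. Third, the limit
\begin{align}
\label{mstar}
m_*=\lim_{Z\to\infty}Z\,(1-\nu^2)
\end{align}
exists.

\paragraph{Lower bound.}

Take any profile of finite tension, and evaluate $\nu$ on $s(z)=\ln z-\psi(z)$. Eq.~\eqref{relaxed} implies $w'\geq kz\psi'^2w$ in the sense of measures. Therefore
\begin{align}
\label{square}
(zw\nu^2)'&\geq w\Big[\nu^2+kz^2\psi'^2\nu^2+2\nu\dot\nu\,(1-z\psi')\Big]\nonumber\\
&=w\Big[H[\nu]+k\nu^2\,(z\psi'-b)^2\Big]\;\geq\;w(1-u)=Y'\,.
\end{align}
The function $zw\nu^2-Y$ is thus non-decreasing. It is non-negative, because $Y(z_*)=0$. At infinity we have $z-Y\to m$. We also have $z(1-w)\to0$, since $1-w$ is monotonic and integrable, and hence $z-zw\nu^2\to m_*$. It follows that $m[w,X]\geq m_*$.

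\paragraph{The extremal solution.}

Equality requires $zw\nu^2=Y$ for all $z>z_*$. By Eq.~\eqref{square}, this implies $s\geq s_h$ and
\begin{align}
\label{flow}
\frac{d\psi}{d\ln z}=b\,,\qquad \frac{ds}{d\ln z}=1-b\,,\qquad \frac{d\ln w}{d\ln z}=kb^2\,.
\end{align}
These equations can be integrated with $s$ as the independent variable. Since $b=\mathcal{O}(e^{-s})$, the conditions $\psi\to0$ and $w\to1$ select exactly one solution. Since $1-b$ vanishes at least linearly at $s_h$, the range $s>s_h$ covers all $z>0$. The condition $zw\nu^2\to0$ at $z_*$ holds if and only if $z_*=0$. We conclude that the minimizer is unique and that
\begin{align}
\cM_\ext=\frac{m_*}{2c}\,.
\end{align}
By Appendix~\ref{App:exist} it solves the field equations, with $N=Y/(zw)=\nu^2$.

\medskip
Eq.~\eqref{flow} gives $d\ln(w\nu)/d\ln z=kb^2+kb(1-b)=kb$, so $w\nu=e^{k\psi}$. In the metric~\eqref{metric} this means $-g_{tt}=g_{y^iy^i}$. The minimizer is therefore boost invariant, although we did not assume so. Let $l$ be the proper radial distance. As $z\to0$ we have $\rho\to\rho_h$ and
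\begin{align}
\frac{d\ln\sqrt{-g_{tt}}}{dl}=\frac{q\,b\,\nu}{p\,\rho}\;\longrightarrow\;\frac{q\,\nu(s_h)}{p\,\rho_h}\equiv\frac1L\,.
\end{align}
This is an $AdS_{p+2}\times S^q$ throat with radii $L$ and $\rho_h$.

\paragraph{Einstein gravity.}

For $U=D^2/2$ we have $u=c\,\cQ^2/Z^2$ and $e^{s_h}=\cQ$. Using only $c=k/(k+1)$, one checks that the solution for $Z\geq\cQ$ is
\begin{align}
\label{nu0}
\nu=1-\frac{c\,\cQ}{Z}\,,\qquad m_*=2c\,\cQ\,.
\end{align}
This reproduces $\mu_\ext=1$ and the standard radius $L=(p+1)\rho_h/(q-1)$.

\subsection{Massive dilaton}

As an example with scalars, take one field with $G=1$ and
\begin{align}
\ell=-V(\phi)+\tfrac12e^{\lambda\phi}E^2\,,\qquad U=V(\phi)+\tfrac12e^{-\lambda\phi}D^2\,,\qquad\lambda\neq0\,,
\end{align}
where $V\geq0$ has an isolated zero at $\phi_\infty=0$. For a dilaton of mass $m_\phi$, integrating it out generates an infinite series of higher derivative operators, including $F^2(m_\phi^2-\Box)^{-1}F^2$. The conditions~\eqref{cond} and case (ii) of Eq.~\eqref{strict} hold. Hence $\mu_\ext$ is strictly increasing and concave in $x$, and it tends to $1$. We can also find its value at the other end.

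\paragraph{Massless theory.}

For $V=0$ we have $u=c\,\cQ^2e^{2\Psi}/z^2$ with $\Psi=\psi-\lambda\phi/2$. The Cauchy--Schwarz inequality gives
\begin{align}
|X'|^2\geq k_\lambda\Psi'^2\,,\qquad \frac{1}{k_\lambda}=\frac1k+\frac{q\lambda^2}{4(q-1)}\,,
\end{align}
with equality when $X$ moves along the gradient of $\Psi$. The problem is then the one solved by Eq.~\eqref{nu0}, with $k$ replaced by $k_\lambda$, $c$ by $c_\lambda=k_\lambda/(k_\lambda+1)$, and $\cQ$ by $\cQ\sqrt{c/c_\lambda}$. Its minimum is the familiar dilatonic ratio~\cite{review},
\begin{align}
\mu_\lambda=\sqrt{\frac{c_\lambda}{c}}=\left[1+\frac{(p+q)\lambda^2}{4(p+1)(q-1)}\right]^{-1/2}.
\end{align}

\paragraph{Small-charge limit.}

The potential adds to $u_x$ a non-negative term proportional to $x$, so $\mu_\ext\geq\mu_\lambda$. For the converse, start from the massless minimizer, which has $X=\mathcal{O}(\hat z^{-1})$ and $X'=\mathcal{O}(\hat z^{-2})$ at infinity. Cut $X$ off smoothly between $\hat z=1/\varepsilon$ and $2/\varepsilon$, recompute $w$ from equality in Eq.~\eqref{relaxed}, and set $w=0$ for $\hat z<\varepsilon$. The cutoff changes $\ln w$ by $\mathcal{O}(\min(\varepsilon^2,\hat z^{-2}))$, and the last step costs at most $\varepsilon$. The massless functional thus increases by $\mathcal{O}(\varepsilon)$. The potential term is now $x$ times a finite integral. Taking $x\to0$ and then $\varepsilon\to0$ gives $\mu_\ext\to\mu_\lambda$.

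\medskip
For every such potential and every $(p,q)$, the classical extremal ratio therefore rises strictly from $\mu_\lambda$ to $1$, and it is concave in $x$. For $d=4$, $\lambda^2=2$ and a quadratic potential, Ref.~\cite{Benakli} found that the infimum over regular black holes departs from $\mu_\lambda$ linearly in $m_\phi\cQ\propto\sqrt{x}$. This behavior is consistent with concavity.

\subsection{Entropy}

\paragraph{Microcanonical entropy.}

Setting $w=0$ below a point $z$ changes the functional~\eqref{functional} by $Y(z)$. If we apply this to the minimizer for $z_0$, with $z=z_1>z_0$, the cost is $Y(z_1)\leq z_1-z_0$. Hence $\cM(\cS,\cQ)$ is continuous and non-decreasing in $\cS$. It is also unbounded, because $m\geq z_0$. For $\cM\geq\cM_\ext(\cQ)$ we may therefore define $\cS(\cM,\cQ)$ as the largest $\cS$ with $\cM(\cS,\cQ)\leq\cM$.

\medskip
The corresponding minimizer has tension exactly $\cM$ and $z_h=z_0$, since otherwise $\cS$ could be increased. No uniform static black brane with the same tension and charge has a larger horizon. Thus $\cS(\cM,\cQ)$ is the microcanonical entropy of uniform branes.

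\paragraph{Monotonicity.}

Since $\mu(x,\zeta)$ is non-decreasing in $x$, the set of $\zeta$ with $\mu(x,\zeta)\leq\cM/\cQ$ can only shrink as $x$ grows at fixed $\cM/\cQ$. We conclude that
\begin{align}
\label{entropy}
\frac{\cS(\cM,\cQ)}{\cQ^{q/(q-1)}}\quad\text{is non-increasing in $\cQ$ at fixed $\cM/\cQ$}\,.
\end{align}
Since $\mu\leq\mu_\infty$, the entropy is also at least that of the two-derivative theory, wherever the latter is defined. In the cases~\eqref{strict} both statements are strict, by continuity of $\mu$ in $\zeta$. For $p=0$ and $q=2$ without scalars, Eq.~\eqref{entropy} reduces to the monotonicity of $S/M^2$ found in Ref.~\cite{AMNY}.

\paragraph{Branes with $\cM=\cQ$.}

Take $p\geq1$, no scalars and $\alpha>0$. In Einstein gravity the brane with $\cM=\cQ$ has zero entropy. In the full theory $\mu_\ext<1$, so this brane has positive entropy at every charge. By statement (c) of Sec.~\ref{Sec:min}, it also has a smooth horizon with $\cT>0$.

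\medskip
Eq.~\eqref{trial} gives an explicit lower bound on its entropy. With $\epsilon=1-Z_-/Z_+$, Eq.~\eqref{HS} gives $\cM_0/\cQ=1+\epsilon/2k+\mathcal{O}(\epsilon^2)$ and $z_h=Z_+\epsilon^{1-c}$. At large charge, the right-hand side of Eq.~\eqref{trial} equals $\cQ$ for $\epsilon=2k\cC/x+\mathcal{O}(x^{-2})$. Hence\footnote{The first-order formula in the October 2022 arXiv version of Ref.~\cite{NS} has the same form, with $2p+q-1$ in place of $(p+1)(q-1)$. The two agree for $q=3$. The difference is the contribution of the shift of the electric potential. This shift cancels between $Q\Phi$ and the uncorrected Gibbs free energy, because $\partial G_0/\partial\Phi=-Q$, whereas that formula retains it in $Q\Phi$ only. The sign found there is unaffected.}
\begin{align}
\cS(\cQ,\cQ)\geq\frac{(p+1)(q-1)}{2(p+q)}\,\cQ^{\frac{q}{q-1}}\left(\frac{2k\,\cC}{x}\right)^{\frac{p}{p+1}}\big[1+\mathcal{O}(x^{-1})\big]\,.
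\end{align}

\subsection{Implications of causality}
\label{Sec:causality}

It remains to derive the second condition in Eq.~\eqref{cond}. In four-dimensional electrodynamics it is a known consequence of causality~\cite{SU,SPL}. For higher forms $\mathcal{L}$ contains many tensor structures, so we look for a wave that probes only the function $\ell$. We use a three-dimensional reduction similar to the one applied to scattering amplitudes in Ref.~\cite{NS}.

\paragraph{Reduction to three dimensions.}

The gauge field equation contains no second derivatives of the scalars or the metric. Its characteristic speeds can therefore be computed in flat space at constant $\phi$. Let $x^1$ be the direction of the background electric field, and let $x^2$ be one of the $q$ transverse directions. Consider
\begin{align}
F=dy^1\wedge\cdots\wedge dy^p\wedge F_{(3)}\,,
\end{align}
where $F_{(3)}$ is a closed two-form on the space $(t,x^1,x^2)$, with components $E_1$, $E_2$ and $B$. Near the background, $F$ is Lorentz equivalent at each point to a purely electric field with $E^2=E_1^2+E_2^2-B^2$. The tensor $\partial\mathcal{L}/\partial F$ is invariant under the subgroup $SO(1,p+1)\times O(q)$ that fixes $F$, so it is proportional to $F$. The full gauge field equation thus reduces to that of three-dimensional electrodynamics with Lagrangian $\ell(\phi,E)$.

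\paragraph{Propagation speed.}

A small perturbation that depends on $t$ and $x^2$ obeys
\begin{align}
\ell_{EE}\,\partial_t\,\delta E_1=\frac{\ell_E}{E}\,\partial_2\,\delta B\,,\qquad \partial_t\,\delta B=\partial_2\,\delta E_1\,.
\end{align}
Using $E=U_D$ and $\ell_{EE}=1/U_{DD}$, we find its speed
\begin{align}
v^2=\frac{\ell_E}{E\,\ell_{EE}}=\frac{D\,U_{DD}}{U_D}\,.
\end{align}
The second condition in Eq.~\eqref{cond} is exactly the requirement $0<v^2\leq1$. For weak fields $v^2=1-8\alpha E^2/f+\cdots$, which gives the positivity bound $\alpha\geq0$~\cite{Adams} used in Ref.~\cite{NS}. By Eq.~\eqref{key}, the second derivative of the integrand with respect to $x$ is proportional to $v^2-1$. Concavity of the extremal curve is thus a direct consequence of subluminality.

\paragraph{Limitation.}

We impose causality with respect to the Einstein frame metric of the action~\eqref{action}. If this action is the truncation of a general gravitational effective theory, the light cone depends on the field basis, and positivity holds only up to Planck-suppressed terms~\cite{HNS,AMNY}. Our results are exact for the action~\eqref{action}. They apply to such an effective theory to the extent that these gravitational terms are negligible.

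\section{Discussion}
\label{Sec:disc}

We have shown that causality of the gauge field and a non-negative scalar potential fix the shape of the whole extremal curve of uniform black branes. The tension-to-charge ratio is non-decreasing and concave in $Q^{2/(q-1)}$, and it never exceeds its two-derivative value. The same assumptions make the rescaled entropy monotonic. The sign found in Ref.~\cite{NS} describes the large-charge end of this curve, and the monotonicity theorems of Refs.~\cite{AMNY,RT1} for electric black holes correspond to $p=0$ and $q=2$ without scalars.

\medskip
Several questions remain open. The operators $FFW$ and $W^2$, whose first-order effects were computed in Ref.~\cite{NS}, change the Hamiltonian constraint, and so do derivative interactions of the scalars. The linear functional~\eqref{functional} is then no longer available. We also considered only a single electric charge in flat space. Dyons and anti-de Sitter asymptotics have been treated in four-dimensional electrodynamics~\cite{AMNY,RT1,RT2}, and it would be useful to include them here. Finally, our entropy statements compare uniform branes only, and they do not address the Gregory--Laflamme instability~\cite{GL}.

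\appendix

\section{Existence of minimizers}
\label{App:exist}

Here we prove statement (a) of Sec.~\ref{Sec:min} and Eq.~\eqref{limit}. The infimum~\eqref{Mdef} is finite, as one sees from $X=X_\infty$ and a step function $w$.

\paragraph{Compactness.}

Consider a sequence of profiles with $\int_0^\infty(1-w_j)\,dz\leq K$. Monotonicity gives $1-w_j\leq K/z$, and so $-\ln w_j\leq2K/z$ for $z\geq2K$. By Helly's selection theorem, a subsequence converges pointwise to a non-decreasing function $w$ with the same bound. Eq.~\eqref{relaxed} and the Cauchy--Schwarz inequality give
\begin{align}
\label{CS}
{\rm dist}\big(X_j(z_1),X_j(z_2)\big)^2\leq\ln\frac{z_2}{z_1}\;\ln\frac{w_j(z_2)}{w_j(z_1)}\,.
\end{align}
Summing the distances over the intervals $[2^iz,2^{i+1}z]$, we find ${\rm dist}(X_j(z),X_\infty)\leq{\rm const}\times\sqrt{K/z}$ for $z\geq2K$, uniformly in $j$.

\medskip
Let $z_*=\inf\{z:w(z)>0\}$. On each compact subinterval of $(z_*,\infty)$, the $w_j$ are bounded away from zero for large $j$. By Eq.~\eqref{CS}, the $X_j$ are bounded and equicontinuous there. Since the target is complete, the Arzel\`a--Ascoli theorem gives a subsequence that converges locally uniformly to a curve $X$, and $X\to X_\infty$ at infinity. The energy $\int z|X'|^2dz$ is lower semicontinuous, so Eq.~\eqref{relaxed} holds for $(w,X)$. The condition $w=0$ for $z<z_0$ is also preserved. The integrand of Eq.~\eqref{functional} is non-negative, so Fatou's lemma gives
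\begin{align}
\label{lsc}
m[w,X]\leq\liminf_j\,m[w_j,X_j]\,.
\end{align}
Applied to a minimizing sequence, this shows that a minimizer exists.

\paragraph{Positivity of $Y$.}

Setting $w=0$ below $z$ changes $m$ by $Y(z)$, so a minimizer has $Y\geq0$. The function $Y$ is continuous, vanishes at $z_0$, and tends to infinity. Let $z_h\geq z_0$ be its largest zero, and set $w=0$ below $z_h$. This leaves $m$ unchanged. We obtain a minimizer with $Y>0$, and hence $w>0$, on $(z_h,\infty)$.

\paragraph{Saturation of Eq.~\eqref{relaxed}.}

The function $\sigma(z)=-\ln w(z)-\int_z^\infty z|X'|^2dz$ is non-increasing and tends to zero. Suppose that $\sigma(z_1)>\sigma(z_2)$ for some $z_h<z_1<z_2$. Let $\eta=\sigma-\sigma(z_2)$ on $[z_1,z_2]$, and extend it by its endpoint values. Then $(we^\eta,X)$ is a profile, and
\begin{align}
m[we^\eta,X]-m[w,X]=-\int Y'\,(e^\eta-1)\,dz=\int Y\,d(e^\eta)<0\,.
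\end{align}
This contradicts minimality. Hence $\sigma=0$, which is the second equation in Eq.~\eqref{eom}. The first one follows by defining $N=Y/(zw)$.

\paragraph{Scalar equation.}

Now vary $X$ on a compact subinterval of $(z_h,\infty)$, keeping $\sigma=0$. Then $(\delta\ln w)'=z\,\delta|X'|^2$. The variation $\delta\ln w$ is constant near $z_h$ and zero at large $z$. Since $Y(z_h)=0$, we have
\begin{align}
0=\delta m=\int\big[w\,\delta u-Y'\,\delta\ln w\big]dz=\int\big[w\,\delta u+zY\,\delta|X'|^2\big]dz\,.
\end{align}
This is the weak form of the third equation in Eq.~\eqref{eom}. Its leading coefficient $zY$ is positive, so the solution is smooth on $(z_h,\infty)$.

\medskip
At infinity, $z(1-w)\to0$ implies $z(1-N)\to m[w,X]$. Also $|\partial_\psi u|\leq2u$ by Eq.~\eqref{cons}, and $wu$ is integrable. For $p\geq1$ the equation for $\psi$ then shows that $z^2\psi'$ has a finite limit, so $\psi=\mathcal{O}(1/z)$. The solution is therefore asymptotically flat, with $\cM=m[w,X]/2c$. This proves (a).

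\paragraph{Large-charge limit.}

Take minimizers $(w_j,X_j)$ of $\hat m_{x_j}$ with $x_j\to\infty$ at fixed $\zeta$. Their values are at most $2c\mu_\infty$, so a subsequence converges to a profile $(w,X)$. For fixed $x$, Eq.~\eqref{lsc} and monotonicity in $x$ give
\begin{align}
\hat m_x[w,X]\leq\liminf_j\hat m_x[w_j,X_j]\leq\lim_j2c\,\mu(x_j,\zeta)\leq2c\,\mu_\infty(\zeta)\,.
\end{align}
As $x\to\infty$, the left-hand side tends to $\hat m_\infty[w,X]\geq2c\mu_\infty$ by monotone convergence. This proves Eq.~\eqref{limit}, and it shows that $(w,X)$ minimizes $\hat m_\infty$.

\section{Behavior at the horizon}
\label{App:horizon}

Here we prove statements (b) and (c). For the minimizer of Appendix~\ref{App:exist}, define
\begin{align}
\xi=\int_{z_h}^zw\,dz\,,\qquad \Pi=2zYX'\,.
\end{align}
Then $dY/d\xi=1-u$, $0<Y\leq\xi$ and $\nabla_\xi\Pi=\grad u$. Since $dw=z|X'|^2d\xi$, we have
\begin{align}
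\int\frac{|\Pi|^2}{4z\,\xi^2}\,d\xi\leq\int dw\leq1\,,
\end{align}
and hence $\liminf_{z\to z_h}|\Pi|=0$.

\paragraph{General case.}

Let $z_h>0$, and suppose that $|\grad u|$ and $|\partial_zu|$ are bounded by a constant $K$ along the solution near $z_h$. This holds if $X$ is bounded. Then $|\Pi|\leq K\xi$, so
\begin{align}
\label{Xbound}
|X'|\leq\frac{K}{2z_h}\,\frac{\xi}{Y}\,.
\end{align}
Near $z_h$, the variable $\xi$ is proportional to the affine parameter of radial light rays in the reduced metric, whose time component is $-wY/z$. The surface gravity is therefore proportional to the limit of $wY/\xi$. It vanishes if $\delta\equiv\limsup_{z\to z_h}Y/\xi$ is zero.

\medskip
Suppose instead that $\delta>0$. The function $Y-\delta\xi/2$ vanishes at $z_h$ and is positive at points arbitrarily close to $z_h$. Hence there are points $z_j\to z_h$ where both it and its derivative are positive, that is, $Y>\delta\xi/2$ and $1-u>\delta/2$. As long as $1-u>\delta/4$ to the right of $z_j$, we have $Y>\delta\xi/4$. Eq.~\eqref{Xbound} then bounds $|X'|$ and $|du/dz|$ independently of $j$. The inequality $1-u>\delta/4$ thus persists over an interval whose length does not depend on $j$.

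\medskip
Letting $j\to\infty$, we find that $X'$ is bounded and $1-u\geq\delta/4$ near $z_h$. Therefore $X$ has a limit, $w(z_h)>0$, and $N$ has a simple zero, so $\cT>0$. Smoothness follows by iteration from $X'=\Pi/(2zY)$, since $\Pi$ and $Y$ are integrals starting at $z_h$ and $Y'(z_h)>0$. If $z_h>z_0$, we could extend $w$ and $X$ slightly inward as constants. This would lower $m$, because $u<1$ there. Hence $z_h=z_0$, which proves (b).

\paragraph{Branes without scalars.}

For $p\geq1$ the equation for $\psi$ is $(2kzY\psi')'=-w\dot u$, which is positive by Eq.~\eqref{udot}. Thus $\Pi$ increases from zero, and
\begin{align}
\label{psineg}
\psi'>0\,,\qquad\psi<0\,,\qquad Z>z\,.
\end{align}
This holds also when $z_h=0$. If $z_h>0$, then $Z>z_h$, so $u$ and $\dot u$ are bounded and the previous analysis applies. Since $\psi$ is monotonic, $u$ has a limit $u_h$ at $z_h$, and $\delta=1-u_h$.

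\medskip
Suppose that $u_h=1$. Then $Z$ has a finite limit and $\Pi/\xi$ has a positive limit, while $Y/\xi\to0$. Hence $\psi'\to+\infty$. The function $Z=ze^{-\psi}$ then decreases just outside $z_h$, so that $u>1$ and $Y<0$ there. This is a contradiction. Therefore $\delta>0$, which proves (c).

\section{Solution of the first-order equation}
\label{App:ode}

\paragraph{Construction.}

Put $\nu=e^{ks}\omega$ and $\Lambda(s)=e^{-2ks}(1-u)/(k+1)$. Then
\begin{align}
\label{Homega}
H[\nu]-(1-u)=e^{2ks}\left[(k+1)(\omega^2-\Lambda)-\frac{\dot\omega^2}{k}\right].
\end{align}
Using Eq.~\eqref{udot}, we also find
\begin{align}
(k+1)\,e^{2ks}\dot\Lambda=2ku-\dot u-2k=\frac{2}{p(q-1)^2}\Big[\rho^2(2U+pDU_D)-(p+q)(q-1)\Big]\,.
\end{align}
By the discussion of Eq.~\eqref{attractor}, $\dot\Lambda>0$ for $s<s_h$ and $\dot\Lambda<0$ for $s>s_h$. Since $\Lambda>0$ at large $s$, it is positive on $[s_h,\infty)$. For $s\leq s_h$ we set $\omega=\sqrt{\Lambda(s_h)}$. For $s\geq s_h$ we continue it by solving
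\begin{align}
\dot\omega=-\sqrt{k(k+1)(\omega^2-\Lambda)}\quad{\rm if}\ \omega\geq\sqrt\Lambda\,,\qquad \dot\omega=0\quad{\rm otherwise}\,.
\end{align}
The right-hand side is continuous, grows at most linearly in $\omega$, and is non-increasing in $\omega$. A unique solution therefore exists for all $s\geq s_h$.

\medskip
The solution cannot fall below $\sqrt\Lambda$, since it would be constant there while $\sqrt\Lambda$ decreases. It cannot touch $\sqrt\Lambda$ at any $s>s_h$ either, since $\omega-\sqrt\Lambda$ would have a positive derivative at an interior minimum. Thus $\omega>\sqrt\Lambda$ for $s>s_h$, and Eq.~\eqref{Homega} gives Eq.~\eqref{HJ}. Moreover, $1-b=-\dot\omega/(k\omega)$ is positive for $s>s_h$. It is $\mathcal{O}(s-s_h)$ near $s_h$, because $\omega^2-\Lambda\leq\Lambda(s_h)-\Lambda(s)$ and $\dot\Lambda(s_h)=0$.

\paragraph{Asymptotics.}

For $s\geq s_h$ the equation reads
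\begin{align}
\label{nueq}
\dot\nu=k\nu-\sqrt{k(k+1)\nu^2-k(1-u)}\,.
\end{align}
We have $\nu(s_h)<1$, and the right-hand side is negative at $\nu=1$. Hence $\nu<1$ everywhere. Eq.~\eqref{HJ} also gives
\begin{align}
\frac{d}{dZ}\left[Z(1-\nu^2)+\int_Z^\infty u\,dZ\right]=-\frac{\dot\nu^2}{k}\leq0\,,
\end{align}
where the integral converges because $u\leq c\,\cQ^2/Z^2$. The bracket is positive and non-increasing, so the limit~\eqref{mstar} exists. In particular $1-\nu=\mathcal{O}(1/Z)$, and Eq.~\eqref{nueq} gives $b=\mathcal{O}(1/Z)$.

\paragraph{Leading correction.}

Finally, let $(w_x,\psi_x)$ be the extremal minimizer without scalars, for any $p\geq0$. Since $\hat m_\infty\geq2c$ on every profile,
\begin{align}
\label{lower}
2c\,x\,(1-\mu_\ext)\leq\int w_x\;x\,(u_\infty-u_x)\,d\hat z\,.
\end{align}
We have $0\leq D^2/2-U\leq{\rm const}\times D^4$, so the integrand is bounded by a constant times $\hat Z^{-(4q-2)/(q-1)}$. Where $w_x>0$, Sec.~\ref{Sec:pure} and Eq.~\eqref{psineg} give $\hat Z\geq\max(\hat z,e^{s_h}/\cQ)$. Eq.~\eqref{attractor} shows that $e^{s_h}/\cQ\to1$ as $x\to\infty$. The integrand thus has an integrable bound independent of $x$ for large $x$.

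\medskip
By Appendix~\ref{App:exist}, $(w_x,\psi_x)$ converges to the unique minimizer of $\hat m_\infty$, which is the extremal brane~\eqref{HS}. By dominated convergence, the right-hand side of Eq.~\eqref{lower} tends to $2c\,\cC$. Together with Eq.~\eqref{Cbound}, this gives $x(1-\mu_\ext)\to\cC$.

\end{document}
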